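\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cc}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\PNP}{\cc{P^{NP}}}
\newcommand{\PCW}{\cc{PCW}}
\newcommand{\NP}{\cc{NP}}
\newcommand{\coNP}{\cc{coNP}}
\newcommand{\DP}{\cc{DP}}
\newcommand{\ASHG}{\textsc{Ashg-Strong-Popularity}}
\newcommand{\FHG}{\textsc{Fhg-Strong-Popularity}}
\newcommand{\MFHG}{\textsc{Mfhg-Strong-Popularity}}
\newcommand{\CKT}{\textsc{Ckt-Condorcet}}
\newcommand{\One}{\textsc{One}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}

\title{Condorcet Winners, Strong Popularity, and \PNP}
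\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partition of the agents of a hedonic game is strongly popular if it wins a head-to-head vote against each alternative partition.
Gilboa recently showed that deciding whether one exists is complete for the class \PCW{} in additively separable and in fractional hedonic games (ASHGs and FHGs).
This class was known to lie between \PNP{} and \cc{S_2^P}.

We prove that $\PCW=\PNP$, by giving a deterministic algorithm that uses an \NP{} oracle to find a Condorcet winner among exponentially many candidates.
We then classify strong popularity in ASHGs and FHGs for every finite set of permitted valuations.
Apart from elementary cases in \cc{P}, the problem is \PNP-complete, already for symmetric games with two values.
This includes FHGs on unweighted undirected graphs.

Finally, we show that for modified fractional hedonic games the problem is \coNP-hard and lies in \DP.
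Unless the polynomial hierarchy collapses, this refutes the conjecture that it is \PCW-complete.
\end{abstract}

\section{Introduction}
In a hedonic game, a set of agents splits into coalitions, and each agent judges the outcome by the membership of her own coalition.
We consider three standard models in which an agent places a numerical value on each other agent.
In \emph{additively separable} games (ASHGs) she adds up the values of her companions \cite{BJ02}.
In \emph{fractional} games (FHGs) she divides this sum by the size of the coalition \cite{ABB19}, and in \emph{modified fractional} games (MFHGs) by the number of her companions \cite{Ols12}.

A partition is \emph{strongly popular} \cite{Gar75} if, against any other partition, it has more supporters than opponents.
It is thus a Condorcet winner of an election with few voters and exponentially many candidates.
To capture such elections, Gilboa, Goldberg, Koutsoupias, and Nisan \cite{GGKN25} introduced the class \PCW{} (Polynomial Condorcet Winner) and proved that $\PNP\subseteq\PCW\subseteq\cc{S_2^P}$.
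Gilboa \cite{Gil26} then showed that the existence of a strongly popular partition is \PCW-complete for ASHGs and for non-negative FHGs.

Three questions remain after these results.
The first is whether \PCW{} is larger than \PNP.
The second is which games are hard, as the reductions of \cite{Gil26} use asymmetric valuations of exponential magnitude.
The third is whether MFHGs are \PCW-complete too, as conjectured in both \cite{GGKN25} and \cite{Gil26}.
We answer them with the following theorems; the problems are defined in Section~\ref{sec:prelims}.

\begin{theorem}\label{thm:pcw}
$\PCW=\PNP$.
Moreover, a deterministic polynomial-time algorithm with an \NP{} oracle finds the Condorcet winner of a succinct election, or reports that there is none.
In particular, this applies to strongly popular partitions of ASHGs, FHGs, and MFHGs.
\end{theorem}

\begin{theorem}\label{thm:dichotomy}
Fix a finite non-empty set $A\subseteq\mathbb{Q}$, and consider games with all valuations in $A$.
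\begin{enumerate}
\item \ASHG{} is \PNP-complete if $A$ contains both a positive and a negative number. Otherwise it is in \cc{P}.
\item \FHG{} is \PNP-complete if $A$ contains a positive number and $|A|\ge2$. Otherwise it is in \cc{P}.
\end{enumerate}
Both hardness results hold for symmetric games that use only two values.
\end{theorem}

\begin{theorem}\label{thm:mfhg}
\MFHG{} is \coNP-hard and belongs to \DP.
Hence it is not \PCW-complete unless the polynomial hierarchy collapses.
\end{theorem}

Theorems~\ref{thm:pcw} and~\ref{thm:dichotomy} together show that the unrestricted problems for ASHGs and FHGs are \PNP-complete.
Theorem~\ref{thm:mfhg} decides the conjecture, but does not give an exact classification for MFHGs.

\subsection{The Role of the Valuations}
Theorem~\ref{thm:dichotomy} covers symmetric ASHGs with values in $\{-1,1\}$ and symmetric FHGs with values in $\{0,1\}$.
Each of these is specified by an undirected graph alone.
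In such a game an agent has only polynomially many possible utilities, so the maximum social welfare can be computed with logarithmically many \NP{} queries.
Strong popularity nevertheless retains the full power of \PNP.
The reason is that many voters with three utility levels each can, by majority, induce a linear order on exponentially many outcomes.

\subsection{On the Class \PCW}
The usual way to place a problem in \PNP{} is binary search for an optimum.
Majority comparison has cycles, and this is the obstacle noted in \cite{GGKN25}.
Our algorithm instead decreases a Euclidean distance to the unknown winner.
Theorem~\ref{thm:pcw} also settles other problems from \cite{GGKN25}.
\textsc{Graph-Dice} and \textsc{Ckt-Dice}, shown there to be \PCW-complete, are \PNP-complete.
So is \CKT{} with any fixed number $k\ge3$ of voters, which was shown there to be \PNP-hard and whose exact complexity was left open.

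Sections~\ref{sec:related} and~\ref{sec:prelims} cover earlier work and definitions, and Section~\ref{sec:sketch} outlines the arguments.
The three theorems are proved in Sections~\ref{sec:pcw}, \ref{sec:hard}, and~\ref{sec:mfhg}.

\section{Related Literature}\label{sec:related}
Brandt and Bullinger \cite{BB22} proved that strong popularity is \coNP-hard in symmetric ASHGs and FHGs.
They also showed that it is tractable in roommate games, where coalitions have at most two members; see \cite{BIM10} for earlier work on that setting.
For weak popularity, where ties are allowed, existence is \cc{\Sigma_2^P}-complete in ASHGs and FHGs \cite{BG25}.

The work closest to ours is \cite{Gil26,GGKN25}.
The previous upper bounds on \PCW{} pass through \cc{S_2^P}, which is contained in \cc{ZPP^{NP}} \cite{Cai07} and, by a recent result of Hirsch and Volkovich \cite{HV26}, in \cc{P^{prSBP}}.
These bounds use randomness or an approximate-counting oracle, and they give $\PCW=\PNP$ only under derandomization assumptions.

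We use several known ideas.
The update rule in Section~\ref{sec:pcw} and its analysis are those of the relaxation method and the perceptron \cite{Agm54,Nov62}.
Comparing two numbers through their common prefixes is a standard device in communication complexity.
The encoding in Lemma~\ref{lem:code} is built from a ternary form of the powering construction of small-bias spaces \cite{AGHP92}.
The connection between unique optima and \PNP{} goes back to Papadimitriou \cite{Pap84}.
From \cite{Gil26} we take the plan of a reduction in which a family of \emph{natural} partitions defeats all others, and a small set of agents decides among the natural ones.
Our gadgets are different.

\section{Preliminaries}\label{sec:prelims}
A game consists of a finite set $N$ of agents and rational valuations $v_i(j)$ for distinct $i,j\in N$.
It is \emph{symmetric} if $v_i(j)=v_j(i)$ for all $i,j$.
For a coalition $S\ni i$, put $v_i(S)=\sum_{j\in S\setminus\{i\}}v_i(j)$.
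The utility $u_i(S)$ is $v_i(S)$ in an ASHG, $v_i(S)/|S|$ in an FHG, and $v_i(S)/(|S|-1)$ in an MFHG.
In all three models $u_i(\{i\})=0$.

For a partition $\pi$ of $N$, let $\pi(i)$ be the coalition of $i$ and let $u_i(\pi)=u_i(\pi(i))$.
The \emph{vote} of $i$ for $\pi$ against $\pi'$ is $\sgn(u_i(\pi)-u_i(\pi'))$, and the \emph{margin} $\phi(\pi,\pi')$ is the sum of all votes.
We say that $\pi$ \emph{beats} $\pi'$ if $\phi(\pi,\pi')>0$, and that they \emph{tie} if $\phi(\pi,\pi')=0$.
A partition is \emph{strongly popular} if it beats every other partition.
The problems \ASHG, \FHG, and \MFHG{} ask whether a given game of the respective kind has such a partition.

A \emph{succinct election} is given by a circuit recognizing a set $\cX\subseteq\{0,1\}^n$ of candidates, and circuits $f_1,\dots,f_m\colon\{0,1\}^n\to\{0,1\}^\ell$, one per voter.
Strings are read as binary numbers, most significant bit first.
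Put
\[\phi(x,y)=\sum_{i=1}^m\sgn\big(f_i(x)-f_i(y)\big).\]
A \emph{Condorcet winner} is an $x\in\cX$ with $\phi(x,y)>0$ for all $y\in\cX\setminus\{x\}$.
The problem \CKT{} asks whether one exists when $\cX=\{0,1\}^n$ and $\ell=n$.
The class \PCW{} consists of the languages that reduce to it \cite{GGKN25}.
All reductions in this paper are polynomial-time many-one reductions.

Each of our games yields a succinct election.
Encode a partition by listing, for each agent, the first member of her coalition.
Multiply all utilities by $|N|!$ and by a common denominator of the valuations, and add a constant to make them non-negative.
The resulting integers have polynomial length, and the Condorcet winner is the strongly popular partition.

The class \DP{} consists of the intersections of a language in \NP{} with a language in \coNP.
We rely on the following results.
\begin{itemize}
\item $\PNP\subseteq\PCW$ \cite{GGKN25}.
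\item \ASHG{} with non-negative valuations is in \cc{P} \cite[Theorem~1.3]{Gil26}.
\item The following problem is \PNP-complete \cite{Kre88}: given a Boolean formula $F(x_1,\dots,x_n)$, decide whether it is satisfiable and its lexicographically largest satisfying assignment has $x_n=1$.
\item If \DP{} is closed under complement, then the polynomial hierarchy collapses \cite{Kad88}.
\end{itemize}

\section{Proof Sketch for Main Results}\label{sec:sketch}
\subsection{Overview of the Algorithm}
We map candidates to sparse vectors of polynomial norm so that the margin becomes a skew-symmetric bilinear form.
The algorithm keeps a vector $z$ as its guess for the winner's vector, and asks the oracle for a candidate that does reasonably well against $z$.
If such a candidate exists and is not the winner, then the winner beats it, which reveals a direction in which to move $z$.
If none exists, then the winner itself does badly against $z$, and skew-symmetry again reveals a direction.

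\subsection{Overview of the Reduction}
We express the order of $n$-bit numbers as a majority over polynomially many rounds of rock--paper--scissors.
Each round is played by three agents called \emph{tokens}, and further tokens carry the values of a circuit.
Tokens are collected by \emph{switches}.
A switch is a large grid of agents that can be divided into rows, columns, or diagonals, and the choice determines which tokens it collects.
Its agents are indifferent between these divisions, and oppose any other arrangement by a margin exceeding the total number of tokens.
One construction serves both ASHGs and FHGs.

\subsection{Why MFHGs Are Different}
When a coalition of an MFHG is split at random, an agent who is not left alone is as likely to gain as to lose.
It follows that strongly popular partitions contain no coalition of more than three agents.
We define a polynomial-time test that every strongly popular partition passes, and prove that any two partitions passing it tie.
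If a strongly popular partition exists, the test therefore identifies it.

\section{Finding Condorcet Winners with an \NP{} Oracle}\label{sec:pcw}
Here we prove Theorem~\ref{thm:pcw}.
Since $\PNP\subseteq\PCW$ is known, it suffices to give the algorithm.

\subsection{Setup of the Algorithm}
Fix a succinct election and let $d=m\ell$.
We work in the Euclidean space with one coordinate $(i,p)$ for each voter $i$ and each binary string $p$ with $1\le|p|\le\ell$.
For a candidate $x$, let $\psi(x)_{i,p}$ be $1$ if $p$ is a prefix of $f_i(x)$, and $0$ otherwise.
Then $\|\psi(x)\|^2=d$.
Define a linear map $J$ by
\[(Jz)_{i,p1}=z_{i,p0},\qquad (Jz)_{i,p0}=-z_{i,p1}\qquad(0\le|p|<\ell).\]
It satisfies $\|Jz\|=\|z\|$ and $\ip{z}{Jz'}=-\ip{Jz}{z'}$. In particular $\ip{z}{Jz}=0$.

\begin{lemma}\label{lem:bilinear}
For all candidates $x,y$ we have $\phi(x,y)=\ip{\psi(x)}{J\psi(y)}$.
\end{lemma}
\begin{proof}
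Voter $i$ contributes $\sum_p\big(\psi(x)_{i,p1}\psi(y)_{i,p0}-\psi(x)_{i,p0}\psi(y)_{i,p1}\big)$ to the inner product.
A term is non-zero exactly when $f_i(x)\ne f_i(y)$ and $p$ is their longest common prefix.
That term equals $\sgn(f_i(x)-f_i(y))$.
\end{proof}

The algorithm starts with $z=0$ and repeats the following steps at most $16d^2+1$ times.
If no winner has been output by then, it reports that there is none.
\begin{enumerate}
\item If $\|z\|^2>4d$, stop and report that there is no winner.
\item Ask the oracle whether some $y\in\cX$ satisfies $\ip{\psi(y)}{Jz}\ge-\frac12$.
\begin{enumerate}
\item If so, find such a $y$ bit by bit, and use one more query to test whether it is a Condorcet winner. If it is, output it and stop. Otherwise set $g=J\psi(y)$.
\item If not, set $g=-Jz$.
\end{enumerate}
\item Replace $z$ by $z+g/(8d)$.
\end{enumerate}

\subsection{Correctness of the Algorithm}
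\begin{lemma}\label{lem:time}
The algorithm runs in polynomial time, and its queries are \NP{} queries.
\end{lemma}
\begin{proof}
We store only the non-zero entries of $z$.
They lie among the coordinates $(i,p0)$ and $(i,p1)$ for which $p$ is a proper prefix of $f_i(y)$, for some $y$ found so far.
Indeed, the vectors supported on these coordinates form a $J$-invariant subspace containing each such $\psi(y)$.
After $t$ rounds there are at most $2dt$ such coordinates.
Every entry is then an integer multiple of $(8d)^{-t}$, and Step~1 keeps its absolute value at $O(\sqrt d)$.
So $z$ has a description of polynomial length, from which $\ip{\psi(y)}{Jz}$ is computable in polynomial time for any given $y$.
Finally, a candidate that $y$ fails to beat witnesses that $y$ is not a winner.
\end{proof}

\begin{lemma}\label{lem:progress}
If a Condorcet winner $x^*$ exists, the algorithm outputs it.
\end{lemma}
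\begin{proof}
Let $w=\psi(x^*)$.
We claim that $\ip{w-z}{g}\ge\frac12$ whenever Step~3 is reached.
In case (a) we have $y\ne x^*$, so the integer $\phi(x^*,y)$ is at least $1$.
By Lemma~\ref{lem:bilinear} and skew-symmetry,
\[\ip{w-z}{J\psi(y)}=\phi(x^*,y)+\ip{\psi(y)}{Jz}\ge1-\tfrac12 .\]
In case (b) the negative answer applies to $x^*$ as well, so $\ip{w-z}{-Jz}=-\ip{w}{Jz}>\frac12$.

In both cases $\|g\|^2\le4d$. Hence
\[\Big\|w-z-\frac{g}{8d}\Big\|^2\le\|w-z\|^2-\frac1{8d}+\frac{4d}{64d^2}=\|w-z\|^2-\frac1{16d}.\]
Initially $\|w-z\|^2=d$.
Thus $\|z\|\le\|w\|+\|w-z\|\le2\sqrt d$ throughout, and the algorithm never stops in Step~1.
Also, Step~3 is executed at most $16d^2$ times.
So the algorithm stops in Step~2(a).
\end{proof}

The algorithm outputs only verified winners, so Lemmas~\ref{lem:time} and~\ref{lem:progress} prove Theorem~\ref{thm:pcw}. \qed

\section{Strong Popularity in ASHGs and FHGs}\label{sec:hard}
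We turn to Theorem~\ref{thm:dichotomy}, beginning with the tractable cases.
If no valuation is positive, the partition into singletons gives everyone the maximum possible utility $0$.
It is therefore the only possible strongly popular partition, and another partition ties with it exactly when some two agents value each other at $0$.
Non-negative ASHGs are covered by \cite{Gil26}.
In an FHG with $A=\{a\}$ and $a>0$, the partition $\{N\}$ is strongly popular.

In the remaining cases membership in \PNP{} follows from Theorem~\ref{thm:pcw}.
For hardness, choose $a,b\in A$ with $a>0$ and $b<a$, and with $b<0$ in the case of ASHGs.
Dividing all valuations by $a$ preserves preferences, so we assume $a=1$.
We will construct an undirected graph on the agents.
Adjacent agents are \emph{friends} and value each other at $1$, and all other pairs value each other at $b$.

The construction uses the following encoding.
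Define $\chi\colon\FF_3\to\mathbb{Z}$ by $\chi(0)=0$, $\chi(1)=1$, and $\chi(-1)=-1$.

\begin{lemma}\label{lem:code}
There are functions $E_1,\dots,E_M\colon\{0,1\}^n\to\FF_3$, with circuits constructible in time polynomial in $n$, such that for all $x,x'$
\[\sgn\sum_{j=1}^M\chi\big(E_j(x)-E_j(x')\big)=\sgn(x-x').\]
\end{lemma}
\begin{proof}
Let $q$ be the least power of $3$ exceeding $n^2$, and let $\tau\colon\FF_q\to\FF_3$ be a non-zero $\FF_3$-linear map.
For $1\le k\le n$ and $\alpha,\beta\in\FF_q$ put
\[E_{k,\alpha,\beta}(x)=x_k+\tau\Big(\beta\sum_{l<k}x_l\alpha^l\Big).\]
The case $x=x'$ is clear.
Otherwise let $D_l=x_l-x'_l$, let $h$ be the least index with $D_h\neq0$, and let $Q_k(\alpha)=\sum_{l<k}D_l\alpha^l$.
If $Q_k(\alpha)\ne0$, then $\tau(\beta Q_k(\alpha))$ takes each value equally often as $\beta$ varies, so these terms cancel.
The sum in the lemma therefore equals
\[q\sum_{k=1}^n\chi(D_k)\cdot|\{\alpha\in\FF_q:Q_k(\alpha)=0\}|.\]
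Indices $k<h$ contribute nothing, and $k=h$ contributes $q^2\chi(D_h)$.
For $k>h$ the polynomial $Q_k$ is non-zero and has fewer than $n$ roots.
These indices contribute at most $qn^2<q^2$ in absolute value.
So the sum has the sign of $\chi(D_h)$, which is that of $x-x'$.
\end{proof}

\subsection{Setup of the Reduction}
Let $F(x_1,\dots,x_n)$ be an instance of Krentel's problem.
Add a bit $z$, and let $\Omega$ be the set of pairs $(x,z)$ such that
\[\big(F(x)=1\ \text{ or }\ x=0^n\big)\quad\text{and}\quad(x_n=0\ \text{ or }\ z=0).\]
Then $\Omega\neq\emptyset$, and $F$ is a yes-instance exactly when a \emph{unique} pair in $\Omega$ maximizes $x$.

\paragraph{Constraints.}
Build a circuit of And- and Not-gates that, on input $(x,z)$, computes a bit $h$ indicating whether $(x,z)\in\Omega$, and bits $y_{j,s}$ indicating whether $E_j(x)=s$, for all $j$ and all $s\in\FF_3$.
We may assume that every input feeds an And-gate.
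Introduce a Boolean variable for each input and each And-gate, so that every wire carries a literal.
The constraint $\One(\ell_0,\ell_1,\ell_2)$ requires that exactly one of its three positions holds a true literal.
We impose the following constraints.
\begin{itemize}
\item For each gate $g=\ell\wedge\ell'$, we take new variables $p,p',p''$ and impose $\One(\neg\ell,g,p)$, $\One(\neg\ell',g,p')$, and $\One(p,p',p'')$.
\item We impose $\One(h,\neg h,\neg h)$, which forces $h=1$.
\item For each $j$, we impose three copies $c_{j,0},c_{j,1},c_{j,2}$ of $\One(y_{j,0},y_{j,1},y_{j,2})$.
\end{itemize}
The first two constraints of a gate say that $p=\ell-g$ and $p'=\ell'-g$, so $g\le\ell\wedge\ell'$.
The third excludes $\ell=\ell'=1$, $g=0$, and determines $p''$.
Hence the solutions of the constraints correspond bijectively to $\Omega$.

\paragraph{Switches and tokens.}
Every variable is a \emph{switch} with states $0,1$, and every constraint is a switch with states $0,1,2$.
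Each state $s$ of a switch $c$ has a set $B_{c,s}$ of \emph{tokens}, called its \emph{bundle}.
There are two kinds of tokens.
\begin{itemize}
\item For each position $k$ of each constraint $c$, holding a literal $\ell$ on a variable $\xi$, create two \emph{wire tokens} $w^0,w^1$.
The bundle $B_{c,s}$ contains $w^1$ if $s=k$, and $w^0$ otherwise.
The bundle $B_{\xi,s}$ contains $w^0$ if $\xi=s$ makes $\ell$ true, and $w^1$ otherwise.
\item For each $j$, create three \emph{ballot tokens} $o_{j,0},o_{j,1},o_{j,2}$.
In state $s$, the bundle of $c_{j,\rho}$ contains $o_{j,\rho-s}$, with indices modulo $3$.
\end{itemize}
Let $P$ be the set of tokens.
All bundles of a switch $c$ have the same size $t_c\ge1$, and $\sum_ct_c=|P|$.

An \emph{allocation} is a choice of a state for each switch such that the chosen bundles are disjoint.
By counting, these bundles then partition $P$.
The wire tokens enforce precisely that each constraint is in state $k$ if and only if its $k$-th literal is true.
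In that case $c_{j,0},c_{j,1},c_{j,2}$ are all in state $E_j(x)$, and take different ballot tokens.
Thus allocations also correspond bijectively to $\Omega$.

\paragraph{The graph.}
Put $\lambda=1-b$ for ASHGs and $\lambda=2$ for FHGs.
Then $\lambda>1$, and $\gamma=1-1/\lambda$ is a positive constant.
Let $r$ be the least integer satisfying
\begin{equation}\label{eq:r}
r-1\ge54/\gamma^2,\qquad r-1>3|P|,\qquad r(1-b)\ge2 .
\end{equation}
Set $r_c=r+\rho$ for $c=c_{j,\rho}$, and $r_c=r$ for every other switch.

Each switch $c$ has its own grid $(\mathbb{Z}/r_c\mathbb{Z})^2$.
The \emph{lines} of directions $0$, $1$, and $2$ are the level sets of the first coordinate, the second coordinate, and their difference, respectively.
We use only the directions that are states of $c$.
The lines of one direction partition the grid, and two lines of different directions meet in exactly one point.

At every point other than the origin we place $t_c$ new agents, the \emph{guards} of $c$.
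The \emph{team} of a line of direction $s$ consists of the guards on that line, together with $B_{c,s}$ if the line passes through the origin.
Every team of $c$ has exactly $R_c=r_ct_c$ members, and teams of $c$ with the same direction are disjoint.

The agents of the game are the tokens and the guards.
Two agents are friends if and only if they belong to a common team.
The game is symmetric, and it can be built in polynomial time.

\subsection{Correctness of the Reduction}
\begin{definition}
The \emph{natural partition} $\pi_{x,z}$ of $(x,z)\in\Omega$ consists, for each switch $c$, of all teams of $c$ whose direction is the state of $c$ in the allocation corresponding to $(x,z)$.
\end{definition}

Teams are cliques.
In both models, the utility in a clique is a strictly increasing function of its size.
In particular, a guard has the same utility in all natural partitions.
Call her \emph{content} in a coalition if her utility there is at least this amount.

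\begin{lemma}\label{lem:content}
If a guard of $c$ is content in $S$, and $e$ other members of $S$ are not her friends, then $|S|\ge R_c+\lambda e$.
\end{lemma}
\begin{proof}
Her valuations for $S$ sum to $|S|-1-(1-b)e$.
In an ASHG this must be at least $R_c-1$, which is the claim.
In an FHG we need $(|S|-1-(1-b)e)/|S|\ge1-1/R_c$.
This rearranges to $|S|\ge R_c+R_c(1-b)e$, and $R_c(1-b)\ge2$ by \eqref{eq:r}.
\end{proof}

\begin{lemma}\label{lem:third}
If a coalition $S$ is not a team of $c$, then at most one third of the guards of $c$ in $S$ are content.
\end{lemma}
\begin{proof}
Write $t=t_c$ and $R=R_c$. In this proof, all guards and teams are those of $c$.
We may assume that some guard in $S$ is content.

Let $i$ be any content guard in $S$, with $e$ as in Lemma~\ref{lem:content}.
That lemma gives $|S|-e\ge R$ and $|S|-e\ge\gamma|S|$.
The $|S|-e$ agents counted here, namely $i$ and her friends in $S$, lie in the at most three teams containing $i$.
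At most one of these teams passes through the origin, so at most $t$ of these agents are tokens.
Hence $S$ contains at least $R-t\ge(r-1)t$ guards.

Call a team $L$ \emph{heavy} if $|L\cap S|\ge\gamma|S|/3$.
By the above, every content guard in $S$ belongs to a heavy team.
Since each agent is in at most three teams, there are at most $9/\gamma$ heavy teams.

Now fix a team $L$ and put $X=S\setminus L$.
This set is non-empty, because $|S|\ge R=|L|$ and $S\ne L$.
Suppose a content guard in $L\cap S$ has $f$ friends in $X$.
Then $e=|X|-f$, and so
\[R+|X|\ge|S|\ge R+\lambda(|X|-f),\qquad\text{which gives}\qquad f\ge\gamma|X|.\]
On the other hand, an agent of $X$ belongs to at most two teams whose direction differs from that of $L$, and each of them shares at most $t$ guards with $L$.
So she has at most $2t$ friends among the guards of $L$.
Counting friendships between $X$ and these guards shows that $L\cap S$ contains at most $2t/\gamma$ content guards.

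Altogether, $S$ contains at most $18t/\gamma^2$ content guards, and this is at most $(r-1)t/3$ by \eqref{eq:r}.
\end{proof}

\begin{lemma}\label{lem:natural}
Every natural partition beats every partition that is not natural.
\end{lemma}
\begin{proof}
Let $\pi$ be a partition that is not natural.
Call a guard of $c$ \emph{displaced} if her coalition in $\pi$ is not a team of $c$.
Guards who are not displaced are indifferent between $\pi$ and any natural partition.
By Lemma~\ref{lem:third}, the total vote of the guards for a natural partition against $\pi$ is at least one third of the number of displaced guards.
By \eqref{eq:r}, it now suffices to find $r-1$ displaced guards, as their margin then outweighs all tokens.

Suppose that, for every switch, $\pi$ contains all teams of some direction.
Then the corresponding bundles are disjoint and form an allocation, so $\pi$ is natural.
Hence there is a switch $c$ for which $\pi$ contains no complete direction.

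If the teams of $c$ in $\pi$ all have the same direction, or there are none, take a missing team of that direction, or any team, respectively.
Its guards are displaced, and there are at least $r-1$ of them.
Otherwise $\pi$ contains teams of $c$ of two different directions.
Teams of different directions can be disjoint only if their lines meet at the origin.
So every team of $c$ in $\pi$ passes through the origin, and there are at most three.
They miss at least $r_c^2-1-3(r_c-1)=(r_c-1)(r_c-2)\ge r-1$ points other than the origin, whose guards are displaced.
\end{proof}

\begin{lemma}\label{lem:order}
For $(x,z),(x',z')\in\Omega$ we have $\sgn\phi(\pi_{x,z},\pi_{x',z'})=\sgn(x-x')$.
\end{lemma}
\begin{proof}
All guards are indifferent.
A token collected by $c$ lies in a clique of size $R_c$.
The two wire tokens of a position are always collected by the same two switches, one by each.
They either keep their utilities or exchange them, so their votes cancel.

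The switch $c_{j,\rho}$ has bundles of size $4$ and teams of size $4(r+\rho)$.
In $\pi_{x,z}$, the token $o_{j,k}$ is collected by $c_{j,\rho}$ for $\rho=(k+E_j(x))\bmod3$.
If $E_j$ increases by one modulo $3$, two ballot tokens move to larger teams and one moves to a smaller team.
Thus the three tokens contribute $\chi(E_j(x)-E_j(x'))$ to the margin, and Lemma~\ref{lem:code} applies.
\end{proof}

Distinct pairs in $\Omega$ have distinct natural partitions.
By Lemmas~\ref{lem:natural} and~\ref{lem:order}, a partition is strongly popular if and only if it equals $\pi_{x,z}$ for a pair $(x,z)$ that is the unique maximizer of $x$ in $\Omega$.
Such a pair exists exactly when $F$ is a yes-instance.
This proves Theorem~\ref{thm:dichotomy}. \qed

\section{Strong Popularity in MFHGs}\label{sec:mfhg}
It remains to prove Theorem~\ref{thm:mfhg}.
Coalitions of size two and three are called \emph{pairs} and \emph{triples}.
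A partition is \emph{small} if it has no larger coalition.
A triple $T$ is \emph{balanced} if
\[\sum_{i\in Q}\sgn\big(u_i(Q)-u_i(T)\big)=0\qquad\text{for every pair }Q\subset T.\]
In other words, when one member leaves a balanced triple, the votes of the other two cancel.

\subsection{Local Winners}
\begin{lemma}\label{lem:small}
A strongly popular partition of an MFHG is small, and its triples are balanced.
\end{lemma}
\begin{proof}
Let $S$ be one of its coalitions, of size $s\ge3$.
There are $2^{s-1}-1$ ways to split $S$ into two non-empty parts, and each must receive a total vote of at most $-1$ against keeping $S$.

For a fixed $i\in S$, the splits correspond to the proper subsets $U$ of $S\setminus\{i\}$, where $U$ is the set of her new companions.
If $U\ne\emptyset$, then $u_i(S)$ is a convex combination, with positive weights, of $u_i(U\cup\{i\})$ and $u_i(S\setminus U)$.
Her votes on these two splits therefore cancel.
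Only her vote on being alone remains, and it is at least $-1$.

Summing over all agents and splits gives $2^{s-1}-1\le s$.
So $s=3$, and equality holds throughout.
Each split thus receives a total vote of exactly $-1$, and the agent left alone votes $-1$.
The votes of the remaining pair sum to $0$.
\end{proof}

\begin{definition}
A \emph{local winner} is a small partition $\pi$ with balanced triples that beats every small partition $\pi'\ne\pi$ for which at most $16$ triples belong to exactly one of $\pi$ and $\pi'$.
\end{definition}

\begin{lemma}\label{lem:test}
Whether a given partition $\pi$ is a local winner can be decided in polynomial time.
\end{lemma}
\begin{proof}
Smallness and balance are checked directly.
There are polynomially many choices for the set of triples of $\pi'$, together with one coalition of $\pi'$ that is not in $\pi$.
For each choice, the remaining agents must be divided into pairs and singletons.
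Maximizing $\phi(\pi',\pi)$ over these divisions is a maximum-weight matching problem.
The weight of a pair is the total vote of its members when together, minus their total vote when alone.
\end{proof}

\begin{lemma}\label{lem:tie}
Any two local winners tie.
\end{lemma}
\begin{proof}
Let $\pi\neq\pi'$ be local winners.
Color the coalitions in $\pi\setminus\pi'$ red and those in $\pi'\setminus\pi$ blue.
Form a bipartite multigraph on these coalitions, in which each agent $i$ with $\pi(i)\ne\pi'(i)$ is an edge joining $\pi(i)$ and $\pi'(i)$.
The degree of a node is its size.
In the rest of the proof, ``triple'' means a node of degree three.
Every statement about blue triples also holds with the colors exchanged.

\emph{Step 1: threads.}
Every component contains a triple.
Otherwise we could exchange its red and blue coalitions in either partition.
The two resulting margins are negatives of each other, yet both would have to be negative.

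Hence the edges split into \emph{threads}, which start at a triple, pass through pairs, and end at the next triple or singleton.
A thread is \emph{pendant} if it ends at a singleton, and a \emph{loop} if it returns to its starting triple.
It is a \emph{link} if it joins two different triples of the same color, and a \emph{crossing} if it joins triples of different colors.

Let $D$ be a thread other than a crossing, starting at a blue triple.
Let $\delta(D)$ be the total vote of its agents for blue against red.
In $\pi'$, give these agents their red coalitions, all of which lie inside $D$, and delete them from the triples at the ends of $D$.
If $D$ is pendant or a link, each of these triples loses one member, and its remaining members' votes cancel.
If $D$ is a loop, one agent is left alone and votes at least $-1$.
Since $\pi'$ beats the resulting partition,
\begin{equation}\label{eq:delta}
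\delta(D)\ge1\ \text{ for pendant threads and links},\qquad\delta(D)\ge0\ \text{ for loops}.
\end{equation}
For threads starting at red triples, $\delta$ is the vote for red, and \eqref{eq:delta} holds as well.

\emph{Step 2: charges.}
Every link passes through a pair of the color opposite to its ends.
Cut it at one such pair into two halves, one containing each member of the pair.
The \emph{arms} of a triple $T$ are its pendant threads, loops, and crossings, together with the adjacent half of each of its links.
Let $w(T)$ be the total vote of the agents in these arms for the color of $T$, and put
\[c(T)=w(T)-\tfrac12\cdot(\text{number of links at }T).\]
For a set $\cS$ of triples write $c(\cS)=\sum_{T\in\cS}c(T)$.
Each crossing is counted at its two ends with opposite signs.
So the sum of $c(T)$ over all triples equals the sum of $\delta(D)$ over the other threads, minus the number of links.
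By \eqref{eq:delta},
\begin{equation}\label{eq:total}
\sum_Tc(T)\ge0,
\end{equation}
and equality requires that there be no pendant thread and that every link have $\delta=1$.

\emph{Step 3: a local inequality.}
Let $\cS$ be a set of between one and four blue triples.
Let $\iota$ and $\partial$ be the numbers of links with two ends and with one end in $\cS$, respectively.
Let $\kappa(\cS)$ be the number of red triples joined to $\cS$ by exactly two crossings.

The agents in the arms of $\cS$ form a union of blue coalitions.
In $\pi$, give them these coalitions and delete them from their red ones.
This creates at most $4$ triples and destroys at most $12$, so $\pi$ beats the result.
The agents who move contribute $c(\cS)+\iota+\partial/2$ to the vote for the result.
The other affected agents are of three kinds.
One agent is left alone in each of the $\partial$ cut pairs.
One is left alone in each of the $\kappa(\cS)$ red triples that lose two members.
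Finally, a red triple that loses one member leaves two agents whose votes cancel.
Therefore
\begin{equation}\label{eq:local}
c(\cS)+\iota-\partial/2-\kappa(\cS)\le-1 .
\end{equation}
Counting thread ends at $\cS$ gives $2\iota+\partial+2\kappa(\cS)\le3|\cS|$.
If $\cS$ is connected by links, then also $\iota\ge|\cS|-1$, and we obtain
\begin{equation}\label{eq:piece}
c(\cS)\le-1-2\iota+\tfrac32|\cS|\le1-\tfrac12|\cS| .
\end{equation}

\emph{Step 4: clusters.}
A \emph{cluster} is a connected component of the graph formed by the triples and the links.
All triples of a cluster $C$ have the same color.

Suppose $|C|\ge3$.
A minimal edge cover of $C$ divides it into stars, each with two to four nodes, since degrees are at most three.
If all these stars have two nodes, merge two adjacent ones.
We obtain a division of $C$ into connected sets of two to four triples, one of which has at least three.
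By \eqref{eq:piece}, $c(C)<0$.

Suppose $|C|\le2$, and apply \eqref{eq:local} with $\cS=C$ and $\partial=0$.
If $|C|=1$, then $\iota=0$ and $\kappa(C)\le1$.
If $|C|=2$, then $\iota\ge1$ and $\kappa(C)\le2$.
In both cases $c(C)\le0$, and equality requires $\kappa(C)=|C|$.

\emph{Step 5: the margin.}
Comparing Step~4 with \eqref{eq:total}, every cluster has $c(C)=0$, $|C|\le2$, and $\kappa(C)=|C|$.
Moreover there is no pendant thread, and every link has $\delta=1$.
There is no loop either, because the crossings and links just identified leave at most one thread end in any cluster.

A triple has only three thread ends, so it is counted in $\kappa(C)$ for at most one cluster $C$.
Summing $\kappa(C)=|C|$ over blue clusters shows that there are at least as many red triples as blue ones.
By symmetry the numbers are equal.
Each crossing has one end of each color, so counting thread ends shows that the numbers $\ell_B$ and $\ell_R$ of links between blue triples and between red triples are equal too.

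The arms of the blue triples contain every edge exactly once, except for the edges on links between red triples.
Hence
\[\phi(\pi',\pi)=\sum_{T\text{ blue}}w(T)-\ell_R=\sum_{T\text{ blue}}c(T)+\ell_B-\ell_R=0.\qedhere\]
\end{proof}

\subsection{Upper and Lower Bounds}
\textbf{Membership in \DP.}
By Lemma~\ref{lem:small}, a strongly popular partition is a local winner.
It ties with no other partition, so by Lemma~\ref{lem:tie} it is the only local winner.
Hence a game is a yes-instance if and only if it has a local winner and every local winner is strongly popular.
By Lemma~\ref{lem:test}, the first condition is in \NP{} and the second is in \coNP.

If the problem were \PCW-hard, we would have $\PNP\subseteq\DP$.
Since $\DP\subseteq\PNP$ and \PNP{} is closed under complement, \DP{} would be closed under complement, and the polynomial hierarchy would collapse.

\medskip\noindent
\textbf{\coNP-hardness.}
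Take a CNF formula with at least two clauses, none of them empty, and order the clauses cyclically.
For each occurrence of a literal create an agent $p$ and a partner $p'$, and let $n$ be the total number of agents.
The two partners value each other at $1$.
Agent $p$ values each occurrence of the complementary literal at $-n^2$, and every other occurrence in the next clause at $n$.
All remaining valuations are $0$.
Let $\pi_0$ consist of the pairs $\{p,p'\}$, so that every agent has utility $1$.

Let $\pi\ne\pi_0$.
Whenever $\{p,p'\}\notin\pi$, agent $p'$ is worse off in $\pi$.
Hence $\phi(\pi_0,\pi)\ge0$, and no partition other than $\pi_0$ can be strongly popular.
Equality holds exactly when every $p$ with $\{p,p'\}\notin\pi$ has utility greater than $1$.
This happens for $p$ exactly when her coalition contains an occurrence from the next clause and no occurrence complementary to her.

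A tie therefore yields a coalition that meets every clause and contains no complementary literals, so the formula is satisfiable.
Conversely, given a satisfying assignment, choose one true occurrence in each clause.
Group these agents together, leave their partners alone, and keep all other pairs.
This partition ties with $\pi_0$.
So a strongly popular partition exists if and only if the formula is unsatisfiable, which completes the proof of Theorem~\ref{thm:mfhg}. \qed

\section{Discussion}
Condorcet winners of succinct elections with polynomially many voters are exactly as hard to detect as unique optima.
For ASHGs and FHGs this hardness is present as soon as the permitted valuations allow any difficulty at all, even in symmetric games with two values.
For MFHGs our bounds do not meet.
The problem would be \coNP-complete if a local winner could be found in polynomial time in every game that has a strongly popular partition, and we leave this question open.

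\end{document}
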